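# A short proof of the Acciarri–da Silveira theorems on coprime automorphisms with Engel centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acciarri and da Silveira proved that Engel conditions on lower central or derived subgroups of the centralizers of coprime automorphisms pass to the corresponding subgroup of the whole group. We give one short proof of all four of their theorems, finite and profinite. Apart from textbook facts, it uses only the general theorems of Zelmanov and of Bahturin–Zaicev on Lie algebras, in qualitative form. In particular, it does not depend on the classification of finite simple groups.

## 1. Introduction

Throughout, $q$ is a prime, $A$ is an elementary abelian group of order $q^r$ with $r\ge2$, and $A^\#=A\setminus\{1\}$. In profinite groups, subgroups are closed, generation is topological and automorphisms are continuous. An action of $A$ on a profinite group $G$ is *coprime* if $G$ is an inverse limit of finite $q'$-groups. Actions need not be faithful.

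Put $[x,y]=x^{-1}y^{-1}xy$, $[x,{}_0y]=x$ and $[x,{}_{n+1}y]=[[x,{}_ny],y]$. An element $y$ is *Engel on* a subgroup $K$ if for each $x\in K$ there is $n\ge1$ with $[x,{}_ny]=1$. It is *$n$-Engel on* $K$ if the given $n$ works for all $x\in K$.

Let $w$ be one of the operations
$$w(X)=\gamma_k(X)\quad(k\ge1),\qquad\text{or}\qquad w(X)=X^{(d)}\quad(d\ge0,\ k=2^d).$$
We call $k$ the *weight* of $w$. Consider two hypotheses on an action of $A$ on $G$.

* **(I)** $k\le r-1$, and for every $a\in A^\#$ all elements of $w(C_G(a))$ are Engel on $G$.
* **(II)** $k\le r-2$, and for every $a\in A^\#$ all elements of $w(C_G(a))$ are Engel on $C_G(a)$.

**Theorem A.** *Let $A$ act coprimely on a profinite group $G$. If (I) or (II) holds, then $w(G)$ is locally nilpotent.*

**Theorem B.** *Let $A$ act on a finite $q'$-group $G$. If (I) or (II) holds with "$n$-Engel" in place of "Engel", then $w(G)$ is $N$-Engel for some $N$ depending only on $n,q,r$.*

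### Previous work

These statements are Theorems 1.7–1.10 of Acciarri and da Silveira [1]. The cases with $k=1$ were proved earlier by Shumyatsky and da Silveira [13], Acciarri and Shumyatsky [4], and all three authors together [5].

To my knowledge, [1] contains the only proof of the general case. Besides the theorems of Zelmanov [16] and Bahturin–Zaicev [7], that proof uses:

* quantitative versions of those two theorems, for Lie algebras and for Lie rings;
* a generation theorem for Sylow subgroups [2, Theorem 4.1], proved using the classification of finite simple groups;
* the nilpotency theorems of [3], which use Glauberman's soluble signalizer functor theorem;
* powerful $p$-groups, Lazard's criterion for $p$-adic analyticity, and Gruenberg's theorem on Engel elements of linear groups;
* the Wilson–Zelmanov and Burns–Medvedev theorems on Engel groups.

Recent work on related problems [10, 12] follows the same scheme. Each Sylow subgroup is treated through $p$-adic analytic groups, and a separate argument gives a uniform bound for large primes.

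### What is new

The contribution of this paper is the proof, which uses none of the items in the list above. It rests on three changes.

1. **Pronilpotency is proved first, by Sylow theory** (Lemma 2). The required factorization of $w(G)$ is then an easy induction. This removes the classification and signalizer functors.
2. **One Lie algebra handles all primes at once** (Lemma 4). If a finitely generated pronilpotent group is not nilpotent, then its lower central Lie algebra over a suitable field is not nilpotent. So nothing remains to be done after Zelmanov's theorem has been applied.
3. **The finite theorem is deduced from the profinite one**, reversing the order in [1]. This takes one Cartesian product, and no bounds have to be tracked. As in [1], no explicit value of $N$ is obtained.

Several ideas are borrowed, and we prove what we need of them. The subgroups in Lemma 1 are the special subgroups of Acciarri and Shumyatsky, and Lemmas 1 and 3 streamline elementary arguments from [2]. Lemma 2 extends a type of argument familiar from coprime actions of rank three; for $k=1$, its case (II) amounts to Ward's theorem [14]. Lemma 5 adapts the Baire category arguments of Wilson and Zelmanov [15] to the lower central series (compare [12, Lemmas 3.7 and 4.1]). Lemma 6 and the use of eigenvectors go back to Khukhro and Shumyatsky [9].

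## 2. Quoted results

A Lie algebra over a field is *PI* if it satisfies a nonzero Lie polynomial identity.

* **(Z)** (Zelmanov [16, Theorem 1.1].) Let a PI Lie algebra be generated by a finite set $X$. If all elements of $X$ and all iterated commutators in them are ad-nilpotent, then the algebra is nilpotent.
* **(BZ)** (Bahturin–Zaicev [7].) Let a finite soluble group $B$ act by automorphisms on a Lie algebra $L$ over a field in which $|B|\ne0$. If $C_L(B)$ is PI, then so is $L$.

Let $\mathcal M$ be the set of maximal subgroups of $A$. We use three standard facts about a coprime action of $A$ on $G$ [11, Chapter 8]. The first two pass from finite to profinite groups by inverse limits.

* **(C1)** $C_{G/N}(B)=C_G(B)N/N$ for every $B\le A$ and every $A$-invariant normal subgroup $N$.
* **(C2)** $G=\langle C_G(M):M\in\mathcal M\rangle$.
* **(C3)** If $G$ is finite, then for each prime $p$ it has an $A$-invariant Sylow $p$-subgroup $P$. For every $B\le A$, the subgroup $C_P(B)$ is a Sylow $p$-subgroup of $C_G(B)$.

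We also use the Baire category theorem and the following classical results.

* *Baer's theorem* [6]. In a finite group $G$, every element that is Engel on $G$ lies in the Fitting subgroup. In particular, finite Engel groups are nilpotent.
* *Nakayama's lemma.* If $V$ is a finitely generated module over a commutative ring and $V=\mathfrak mV$ for an ideal $\mathfrak m$, then some element of $1+\mathfrak m$ annihilates $V$.
* *Hall's basis theorem* [8, Chapter 11]. Let $\Phi$ be a free group of finite rank. Modulo $\gamma_{s+1}(\Phi)$, every element is uniquely an ordered product of powers of the basic commutators of weight at most $s$. For an element of $\gamma_i(\Phi)$, only weights at least $i$ occur.

## 3. A factorization of $w(G)$

In Sections 3 and 4, $A$ acts coprimely on a profinite group $G$. For families $\mathcal U,\mathcal V$ of $A$-invariant subgroups, put
$$\mathcal U*\mathcal V=\{C_{[U,V]}(M): U\in\mathcal U,\ V\in\mathcal V,\ M\in\mathcal M\}.$$
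This is again a family of $A$-invariant subgroups. Write $\mathcal U\preceq\mathcal V$ if every member of $\mathcal U$ lies in a member of $\mathcal V$. The operation $*$ preserves $\preceq$ in each argument.

**Lemma 1.** *There is a finite family $\mathcal F$ of $A$-invariant subgroups of $G$ such that:*

(a) *each member of $\mathcal F$ lies in $w(C_G(B))$ for some $B\le A$ with $|A:B|\le q^k$;*

(b) $\mathcal F*\mathcal F\preceq\mathcal F$;

(c) *$\mathcal F$ generates $w(G)$.*

*Proof.* Put $i'=0$ for all $i$ in the lower central case, and $i'=i$ in the derived case. Then $w$ is a term of the sequence
$$w_0(X)=X,\qquad w_{i+1}(X)=[w_i(X),w_{i'}(X)].$$
Define
$$\mathcal F_0=\{C_G(M):M\in\mathcal M\},\qquad \mathcal F_{i+1}=\mathcal F_i*\mathcal F_{i'}.$$
We show that $\mathcal F_i$ has the required properties for $w_i$.

(a) This follows by induction from
$$[w_i(C_G(B)),\,w_{i'}(C_G(D))]\le w_{i+1}(C_G(B\cap D)).$$

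(b) Clearly $\mathcal F_1\preceq\mathcal F_0$, so $\mathcal F_{i+1}\preceq\mathcal F_i$ for all $i$ by induction. Hence $\mathcal F_i*\mathcal F_i\preceq\mathcal F_i*\mathcal F_{i'}=\mathcal F_{i+1}\preceq\mathcal F_i$.

(c) For $i=0$ this is (C2). Assume it up to $i$, and let $N=\langle\mathcal F_{i+1}\rangle$. By (C2),
$$N=\langle [H,K]:H\in\mathcal F_i,\ K\in\mathcal F_{i'}\rangle\le w_{i+1}(G).$$
Since $\mathcal F_{i+1}\preceq\mathcal F_i$, we have $[J,K]\le N$ for all $J\in\mathcal F_{i+1}$ and $K\in\mathcal F_{i'}$. So $N$ is normal in $\langle\mathcal F_{i'}\rangle=w_{i'}(G)$, which contains $w_i(G)$. Modulo $N$, the generators of $w_i(G)$ commute with those of $w_{i'}(G)$. Thus $N=w_{i+1}(G)$. ∎

**Lemma 2.** *If (I) or (II) holds, then $w(G)$ is pronilpotent.*

*Proof.* By (C1), both hypotheses pass to quotients by $A$-invariant open normal subgroups, so we may assume that $G$ is finite. By Lemma 1, it suffices to show that $w(C_G(B))$ lies in the Fitting subgroup of $G$ whenever $1\ne B\le A$. Under (I), this is Baer's theorem.

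Assume (II), and fix a prime $p$. For $B\ne1$, the group $w(C_G(B))$ is Engel, hence nilpotent. Let $P_B$ be its Sylow $p$-subgroup, and put
$$N=\langle P_B:1\ne B\le A\rangle.$$
It is enough to show that $N$ is a normal $p$-subgroup of $G$.

Let $P$ be an $A$-invariant Sylow $p$-subgroup of $G$. Each $P_B$ is normal in $C_G(B)$, so it lies in $P$ by (C3). Thus $N$ is a $p$-group.

Now apply Lemma 1 to the action of $A$ on $C_G(B)$. Since $k\le r-2$, the nilpotent group $w(C_G(B))$ is generated by the subgroups $w(C_G(D))$ with $B\le D\le A$ and $|D|\ge q^2$. So $P_B$ is generated by the corresponding subgroups $P_D$, and
$$N=\langle P_D:|D|\ge q^2\rangle.$$
Given such a $D$ and any $M\in\mathcal M$, we have $D\cap M\ne1$. The subgroup $P_{D\cap M}$ of $N$ contains $P_D$ and is normalized by $C_G(M)$. Hence every $C_G(M)$ normalizes $N$, and $N$ is normal in $G$ by (C2). ∎

**Lemma 3.** *Let $\mathcal F=\{H_1,\dots,H_t\}$ be a family of $A$-invariant subgroups with property (b) of Lemma 1. If $W=\langle\mathcal F\rangle$ is pronilpotent, then $W=H_1\cdots H_t$.*

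*Proof.* The product $H_1\cdots H_t$ is closed. By (C1), the hypotheses pass to quotients of $W$ by $A$-invariant normal subgroups. So we may assume that $W$ is finite and nontrivial, and use induction on $|W|$.

Take $i$ maximal such that $Z=H_j\cap\gamma_i(W)\ne1$ for some $j$. For $K\in\mathcal F$ and $M\in\mathcal M$, the subgroup $C_{[Z,K]}(M)$ lies both in $\gamma_{i+1}(W)$ and in a member of $\mathcal F$, so it is trivial. By (C2), $[Z,K]=1$. Thus $Z$ is central in $W$.

Induction applied to $W/Z$ gives $W=H_1\cdots H_tZ$, and the central factor $Z$ is absorbed into $H_j$. ∎

## 4. One Lie algebra for all primes

Let $Y$ be a finitely generated $A$-invariant pronilpotent subgroup of $G$, and put $Y_i=\gamma_i(Y)$. Every open normal subgroup of $Y$ contains some $Y_m$.

Each factor $V_i=Y_i/Y_{i+1}$ is an abelian pro-$q'$ group, hence a module over the ring
$$\Lambda=\prod_{p\ne q}\mathbb Z_p,$$
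in which $q$ is invertible. Group commutation makes $\bigoplus_i V_i$ a Lie algebra over $\Lambda$. The finitely many left-normed commutators of weight $i$ in the generators of $Y$ span $V_i$ over $\Lambda$, because their span is compact and dense.

Given a homomorphism from $\Lambda$ to an algebraically closed field $F$, put
$$L=\bigoplus_{i\ge1}L_i,\qquad L_i=V_i\otimes_\Lambda F.$$
This is a Lie algebra over $F$ on which $A$ acts, and $q\ne0$ in $F$. It is generated by the images in $L_1$ of the generators of $Y$.

**Lemma 4.** *If $Y$ is not nilpotent, then $\Lambda\to F$ can be chosen so that $L$ is not nilpotent.*

*Proof.* Every $V_i$ is nonzero, since $Y_i=Y_{i+1}$ would give $Y_i=\bigcap_jY_j=1$. As $V_{i+1}=[V_i,V_1]$, the annihilators of the $V_i$ form an ascending chain of proper ideals of $\Lambda$. Choose a maximal ideal $\mathfrak m$ containing their union. By Nakayama's lemma, $V_i\ne\mathfrak mV_i$ for all $i$. Let $F$ be an algebraic closure of $\Lambda/\mathfrak m$. Then $0\ne L_i\subseteq\gamma_i(L)$ for all $i$. ∎

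For $x\in Y_i$, with $i$ specified, write $\bar x$ for its image in $L_i$. For $H\le G$, let $L(H)$ be the $F$-span of all $\bar h$ with $h\in H\cap Y_i$, $i\ge1$. Clearly
$$[L(H),L(K)]\subseteq L([H,K]).\tag{1}$$
If $H$ is $A$-invariant and $B\le A$, then
$$C_{L(H)}(B)=L(C_H(B)).\tag{2}$$
Indeed, the left side is the image of $L(H)$ under the averaging operator $|B|^{-1}\sum_{b\in B}b$. This operator already acts on the $\Lambda$-module $(H\cap Y_i)/(H\cap Y_{i+1})$. Its values there are fixed by $B$, so by (C1) they are represented by elements of $C_H(B)\cap Y_i$. The reverse inclusion is obvious.

**Lemma 5.** (i) *If $h\in Y_j$ is Engel on a subgroup $K\le Y$, then there are $m,n\ge1$ such that $[\bar x,{}_n\bar h]=0$ for all $i\ge m$ and $x\in K\cap Y_i$.*

(ii) *If $E\le Y$ is an Engel group, then there are $m,n\ge1$ such that $L(E\cap Y_m)$ satisfies the identity*
$$\sum_{\sigma\in S_n}[z_0,z_{\sigma(1)},\dots,z_{\sigma(n)}]=0.\tag{3}$$

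*Proof.* (i) The closed sets $\{x\in K:[x,{}_nh]=1\}$ cover $K$. By Baire's theorem, one of them contains a coset $g(K\cap Y_m)$. For $x\in Y_i$ we have
$$[gx,h]=[g,h]\,x_1,\qquad\text{where } x_1=[g,h,x][x,h].$$
Here $x_1\in Y_{i+j}$ and $\bar x_1=[\bar x,\bar h]$, because $[g,h,x]\in Y_{i+j+1}$. Iterating gives $[gx,{}_nh]=[g,{}_nh]\,x_n$ with $x_n\in Y_{i+nj}$ and $\bar x_n=[\bar x,{}_n\bar h]$. If $x\in K$ and $i\ge m$, then $[gx,{}_nh]=[g,{}_nh]=1$, so $x_n=1$.

(ii) Baire's theorem, applied in the same way to $E\times E$, gives $f,g\in E$ and $m,n\ge1$ such that
$$[fx,{}_n\,gy]=1\qquad\text{for all }x,y\in E\cap Y_m.\tag{4}$$
By multilinearity, it suffices to check (3) on $\bar x_0,\dots,\bar x_n$, where $x_j\in E\cap Y_m\cap Y_{i_j}$. Put $s=i_0+\dots+i_n$.

Let $\Phi$ be the abstract free group on $\alpha,\beta,z_0,\dots,z_n$, and let $\theta:\Phi\to Y$ send these generators to $f,g,x_0,\dots,x_n$. Let $\pi_j$ be the endomorphism of $\Phi$ that sends $z_j$ to $1$ and fixes the other generators. Define
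$$u_0=[\alpha z_0,{}_n\,\beta z_1\cdots z_n],\qquad u_{j+1}=u_j\,\pi_j(u_j)^{-1}\quad(0\le j\le n),$$
and put $u=u_{n+1}$ and $e=\prod_{\sigma\in S_n}[z_0,z_{\sigma(1)},\dots,z_{\sigma(n)}]$, in any order. The word $u$ has three properties.

* $\theta(u)=1$. This follows from (4), since $u$ is a product of words obtained from $u_0^{\pm1}$ by setting some of the $z_j$ equal to $1$.
* $\pi_j(u)=1$ for every $j$, since the $\pi_j$ are commuting idempotents.
* $u\equiv e$ modulo $\gamma_{n+2}(\Phi)$. To see this, expand $u_0$ multilinearly in $\gamma_{n+1}(\Phi)/\gamma_{n+2}(\Phi)$. Passing from $u_j$ to $u_{j+1}$ retains exactly the terms that involve $z_j$.

Thus $v=e^{-1}u$ lies in $\gamma_{n+2}(\Phi)$ and is killed by every $\pi_j$. Write $v$ modulo $\gamma_{s+1}(\Phi)$ as an ordered product of powers of basic commutators. The map $\pi_j$ deletes the factors involving $z_j$ and fixes the others. By uniqueness, every commutator with nonzero exponent involves all of $z_0,\dots,z_n$. It has weight at least $n+2$, so it has a further entry, and $\theta$ maps it into $Y_{s+1}$.

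Hence $\theta(e)=\theta(v)^{-1}\in Y_{s+1}$. This is (3) for $\bar x_0,\dots,\bar x_n$. ∎

We use Zelmanov's theorem in the following form.

**Lemma 6.** *Let $S$ be a set of ad-nilpotent elements of a PI Lie algebra $L$, closed under brackets. Then the span of $S$ is a locally nilpotent subalgebra, and all its elements are ad-nilpotent on $L$.*

*Proof.* By (Z), any finite set $X\subseteq S$ generates a nilpotent subalgebra, of class at most $c$, say. This gives the first assertion.

List the formal commutators in $X$ of weight at most $c$ as $u_1,\dots,u_t$. Their values lie in $S$. Reorder any product of $N$ operators $\operatorname{ad}x$, $x\in X$, using the rule $[y,u,v]=[y,v,u]+[y,[u,v]]$. By induction on the number of factors, and then on the number of inversions, it becomes a sum of products
$$(\operatorname{ad}u_1)^{e_1}\cdots(\operatorname{ad}u_t)^{e_t}$$
of total weight $N$. In each of these some $e_i\ge N/(ct)$, so they all vanish when $N$ is large. Hence every linear combination of elements of $X$ is ad-nilpotent. ∎

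## 5. Proof of Theorem A

Let $\mathcal F$ be as in Lemma 1, and let $X$ be a finite subset of $w(G)$. By Lemmas 2 and 3, each element of $X$ is a finite product of elements of $\bigcup\mathcal F$. Let $Y$ be generated by the $A$-orbits of all these factors. Then $Y$ contains $X$, is $A$-invariant and pronilpotent, and is generated by finitely many elements of $\bigcup\mathcal F$.

Suppose that $Y$ is not nilpotent, and take the non-nilpotent algebra $L$ given by Lemma 4.

Call $x\in L$ an *eigenvector* if $Fx$ is $A$-invariant; we allow $x=0$. Since $F$ is algebraically closed and $q\ne0$ in $F$, every $A$-invariant subspace of $L$ is spanned by eigenvectors. Every eigenvector is fixed by some $M\in\mathcal M$, since a homomorphism $A\to F^\times$ has image of order at most $q$.

**Step 1: $L$ is PI.** Put $C=C_Y(A)$, so that $C_L(A)=L(C)$ by (2). Under either hypothesis, $E=w(C)$ is an Engel group. Take $m,n$ from Lemma 5(ii), and choose $l$ with $C^{(l)}\le E\cap Y_m$. By (1), $L(C)^{(l)}\subseteq L(E\cap Y_m)$.

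So $L(C)$ satisfies the identity obtained from (3) by replacing $z_0,\dots,z_n$ with $l$th derived commutators in consecutive disjoint blocks of $2^l$ variables. This identity is nonzero: in its associative expansion, the monomial listing all variables in their natural order has coefficient $1$. By (BZ), $L$ is PI.

**Step 2: for $H\in\mathcal F$, every element of $L(H)$ is ad-nilpotent on $L$.** Let $h\in H\cap Y_j$ and $M\in\mathcal M$. Then $h$ is Engel on $C_Y(M)$. Under (I), this is immediate from Lemma 1(a). Under (II), we have $H\le w(C_G(B))$ with $|B|\ge q^2$. Choosing $1\ne a\in B\cap M$ gives $h\in w(C_G(a))$ and $C_Y(M)\le C_G(a)$, as required.

Each $L_i$ is spanned by eigenvectors. By (2), it is therefore spanned by the elements $\bar x$ with $x\in C_Y(M)\cap Y_i$, $M\in\mathcal M$. As $\mathcal M$ is finite, Lemma 5(i) gives $m,n$ such that $(\operatorname{ad}\bar h)^n$ kills $L_i$ for all $i\ge m$. Hence $(\operatorname{ad}\bar h)^{m+n}=0$.

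The elements $\bar h$ with $h\in H\cap Y_j$, $j\ge1$, form a set closed under brackets that spans $L(H)$. The claim now follows from Lemma 6.

**Step 3: $L$ is nilpotent.** Let $S$ be the set of eigenvectors in $\bigcup_{H\in\mathcal F}L(H)$. By Step 2, they are ad-nilpotent.

Let $x\in L(H)$ and $y\in L(K)$ be eigenvectors, with $H,K\in\mathcal F$. Then $[x,y]$ is an eigenvector, so it is fixed by some $M\in\mathcal M$. By (1), (2) and Lemma 1(b),
$$[x,y]\in C_{L([H,K])}(M)=L\big(C_{[H,K]}(M)\big)\subseteq L(J)$$
for some $J\in\mathcal F$. Thus $S$ is closed under brackets, and its span is a locally nilpotent subalgebra by Lemma 6.

This span contains $L(H)$ for every $H\in\mathcal F$, so it contains the images of the finitely many generators of $Y$. These images generate $L$. Hence $L$ is nilpotent, a contradiction.

Therefore $Y$ is nilpotent, and so is $\langle X\rangle$. ∎

## 6. Proof of Theorem B

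For given $r$ there are only finitely many possible $w$. So we may fix $n,q,r,w$ and one of the two hypotheses.

Suppose that no $N$ exists. Then for each $j\ge1$ there is a finite $q'$-group $G_j$ with an $A$-action satisfying the $n$-Engel form of that hypothesis, together with elements $x_j,y_j\in w(G_j)$ such that $[x_j,{}_j\,y_j]\ne1$.

Let $A$ act coordinatewise on the profinite group $G=\prod_jG_j$. This action is coprime. Since $w(C_G(a))\le\prod_jw(C_{G_j}(a))$ and $n$ is fixed, $G$ satisfies the same hypothesis. By Theorem A, $w(G)$ is locally nilpotent.

The subgroup $w(G)$ is closed and contains every $w(G_j)$, so it contains $x=(x_j)$ and $y=(y_j)$. Hence $[x,{}_c\,y]=1$ for some $c\ge1$. In coordinate $c$ this says $[x_c,{}_c\,y_c]=1$, a contradiction. ∎
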